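\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{note}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}

\title[Zeroes of Stationary GAFs: a Short Proof]{Zeroes of Stationary
Gaussian Analytic Functions: a Short Proof of Feldheim's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a result of Wiener, Feldheim showed that the zeroes of a stationary
Gaussian analytic function in a strip have a horizontal limiting measure.
Outside a degenerate case, this measure is deterministic exactly when the
spectral measure has no atoms, and it is then given by an explicit formula. We
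give a short proof, which covers complex and real coefficients together and
needs only the first moment of the number of zeroes. Continuous spectra are
handled by Kolmogorov's zero-one law, and atoms by a change of measure in two
real variables.
\end{abstract}

\maketitle

\section{Introduction}
The law of large numbers for zeroes of a stationary Gaussian analytic function
goes back to Wiener \cite[Chapter X]{PW}, who required a sufficiently regular
spectral density. Feldheim \cite{F} proved it for every spectral measure,
determined when the limit is random, and did the same for functions that are
real on the real axis. Her proof, the only one we know of the full result,
uses several Offord-type tail estimates and quotes the ergodicity criterion of
Fomin, Grenander and Maruyama. Its longest part shows that a spectral atom
makes the limit random. There one conditions on the coefficients of the atom,
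and must then control the zeroes of a non-centered Gaussian function through
several limits.

In this note we derive the whole theorem from Birkhoff's theorem and a
computation of $\E\log|f(z)|$. The main observation is that changing the mass
of an atom does not change the null sets of the process. A deterministic limit
therefore cannot depend on that mass, and the formula for the \emph{mean}
number of zeroes shows that this happens only in the degenerate case. No tail
estimate is needed, and no non-centered function appears. If there are no
atoms, then no single coefficient of $f$ affects a long average, and the
zero-one law applies.

We include proofs of the formula for the mean and of ergodicity. No result of
\cite{F} is used; the ideas we take from there and from elsewhere are listed
in Section~\ref{sec credit}. Numbered items of \cite{F} refer to its arXiv
version.

\subsection{Gaussian analytic functions}
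\begin{defin}
Let $\phi_1,\phi_2,\dots$ be analytic in a domain $D$, with $\sum|\phi_n|^2$
locally uniformly convergent and nowhere zero, and let $f=\sum a_n\phi_n$ with
independent coefficients $a_n$.
\begin{enumerate}
\item If the $a_n$ are standard complex Gaussians, $f$ is a \emph{Gaussian
analytic function} (GAF).
\item If the $a_n$ are standard real Gaussians, $D$ is symmetric about $\R$
and $\phi_n(\bar z)=\overline{\phi_n(z)}$, then $f$ is a \emph{symmetric GAF}.
\end{enumerate}
\end{defin}
Almost surely the series converges locally uniformly \cite[Chapter 2]{HKPV}.
Put $K(z,w)=\E f(z)\overline{f(w)}$. The moment $\E f(z)f(w)$ is $0$ for a GAF
and $K(z,\bar w)$ for a symmetric GAF, so within each class $K$ determines the
law of $f$.

\subsection{Stationarity}
Let $D_\Delta=\{x+iy:|y|<\Delta\}$, where $0<\Delta\le\infty$. We call $f$
\emph{stationary} in $D_\Delta$ if $f(\cdot+t)$ has the law of $f$ for every
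real $t$. By Bochner's theorem and analytic continuation, this means that
\[
K(z,w)=\int_\R e^{2\pi i(z-\bar w)\lambda}\,d\rho(\lambda)
\]
for a non-zero positive measure $\rho$, the \emph{spectral measure}, such that
\[
\psi(y)=\psi_\rho(y):=\int_\R e^{-4\pi y\lambda}\,d\rho(\lambda)<\infty,
\qquad |y|<\Delta .
\]
For a symmetric GAF, $\rho$ is even. By uniqueness of the Laplace transform,
$\psi$ determines $\rho$.

Every such $\rho$ is realized by the series $\sum a_n\phi_n$ with
\begin{equation}\label{eq basis}
\phi_n(z)=\int_\R e^{2\pi iz\lambda}e_n(\lambda)\,d\rho(\lambda),
\end{equation}
where $\{e_n\}$ is an orthonormal basis of $L^2(\rho)$; this is Parseval's
identity. In the symmetric case we take each $e_n$ to be real and even, or
imaginary and odd. Our statements concern only the law of $f$, so we are free
to use this realization.

\section{Results and Discussion}

\subsection{Main Theorem}
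\begin{note}
We write $n_f$ for the measure that counts the zeroes of $f$ with
multiplicity, and $m_1,m_2$ for Lebesgue measure on the line and the plane.
For $T>0$ and Borel $Y\subset(-\Delta,\Delta)$, put
\[
\nu_{f,T}(Y)=\frac1T\,n_f\bigl([0,T)\times Y\bigr).
\]
Weak convergence is tested against continuous functions with compact support
in $(-\Delta,\Delta)$. A random measure is \emph{non-random} if it almost
surely equals a fixed measure.
\end{note}

\begin{note}
For a stationary GAF, let $L=\frac1{4\pi}(\psi'/\psi)'$. For a stationary
symmetric GAF and $y\ne0$, let
\[
S(y)=\frac1{4\pi}\,\frac d{dy}\,
\frac{\psi'(y)}{\sqrt{\psi(y)^2-\psi(0)^2}},
\qquad
R=2\sqrt{\frac{\int\lambda^2\,d\rho}{\int d\rho}}\,.
\]
\end{note}

A stationary GAF is \emph{degenerate} if $\rho=c\delta_q$, and a symmetric one
if $\rho=c(\delta_q+\delta_{-q})$, for some $c>0$ and $q\in\R$.

\begin{thm}[Feldheim]\label{main}
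For a non-degenerate stationary GAF or symmetric GAF $f$ in $D_\Delta$, with
spectral measure $\rho$, the following hold.

\smallskip\noindent{\rm(i)}
With probability one, $\nu_{f,T}$ has a weak limit $\nu_f$ as $T\to\infty$,
and $\nu_{f,T}(J)\to\nu_f(J)$ simultaneously for all intervals $J$ with
endpoints in $(-\Delta,\Delta)$.

\smallskip\noindent{\rm(ii)}
The limit $\nu_f$ is non-random exactly when $\rho$ has no atoms.

\smallskip\noindent{\rm(iii)}
In that case $\nu_f=L\,m_1$ for a GAF, and $\nu_f=S\,m_1+R\,\delta_0$ for a
symmetric GAF.
\end{thm}

\begin{rmk}
This combines Theorem 1 of \cite{F} with Proposition 2.1 there, on convergence
for all intervals; compare \cite[Theorem A]{F2}.
\end{rmk}

\begin{rmk}\textbf{(two details of the statement)}
In the symmetric case \cite{F} defines degeneracy with $q>0$. The value $q=0$
has to be included: then $f$ is constant in $z$, so $\nu_f=0$ although $\rho$
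has an atom. Also, formula (6) of \cite{F} gives two expressions for $R$. We
use the second; in the first, $1/4\pi$ should read $1/2\pi$.
\end{rmk}

\subsection{Expected Zero-Counting Measures}
The next formula does not require stationarity. It is due to Edelman and
Kostlan \cite{EK} for GAFs, and to Feldheim \cite[Theorem 3]{F} for symmetric
GAFs.

\begin{thm}\label{mean}
Let $f$ be a GAF or a symmetric GAF, and put $\kappa(z)=|\E f(z)^2|$. Then
$\E n_f$ is locally finite and, in the sense of distributions,
\[
\E n_f=\frac1{4\pi}\nabla^2u,\qquad
u(z)=\log\Bigl(K(z,z)+\sqrt{K(z,z)^2-\kappa(z)^2}\Bigr).
\]
\end{thm}

For stationary $f$ we have $K(z,z)=\psi(y)$, while $\kappa=0$ for a GAF and
$\kappa=\psi(0)$ for a symmetric GAF. So $u$ is a function of $y$ alone:
\begin{equation}\label{eq u}
u_\rho(y)=
\begin{cases}
\log\bigl(2\psi(y)\bigr)&\text{for a GAF,}\\[2pt]
\log\psi(0)+\arccosh\bigl(\psi(y)/\psi(0)\bigr)&\text{for a symmetric GAF.}
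\end{cases}
\end{equation}
Thus $\E n_f=m_1\otimes u_\rho''/4\pi$, and in particular
\begin{equation}\label{eq mean1}
\E\nu_{f,1}=\frac{u_\rho''}{4\pi}
\end{equation}
as locally finite measures on $(-\Delta,\Delta)$.

\subsection{Relation to earlier work}\label{sec credit}
Averaging Green's formula is the standard route to Theorem~\ref{mean}; see
\cite{S,HKPV}. For real coefficients we condense the computation of
$\E\log|f|$ made by Macdonald \cite{Mac} and Feldheim \cite{F}.

The use of Birkhoff's theorem comes from \cite{F}. Convergence on all
intervals is proved in Appendix A there, by an ergodic decomposition argument
due to Tsirelson. We also condition on the invariant events, and then use
quantiles as in the usual proof of the Glivenko--Cantelli theorem. Ergodicity
in the absence of atoms is the theorem of Fomin, Grenander and Maruyama (see
\cite{G,NS}). Our proof of it, like the usual ones, goes through Wiener's
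lemma.

Splitting off an atom and letting it dominate is Feldheim's idea. What we add
is to do this by rescaling the law of its coefficient instead of conditioning
on its value. That replaces Propositions 5.1 and 5.2, Claims 5.1 and 5.2 and
Appendix B of \cite{F}. Detecting fluctuations by comparison with a perturbed
law is a known principle; see Chatterjee \cite{C}. Our last step, which
recovers $\rho$ from the mean, is an elementary case of Calabi rigidity
\cite{S} for GAFs, and corresponds to Claim 5.3 of \cite{F} for symmetric
GAFs.

\section{Examples}
Both examples appear in \cite{F}, and neither is used in the proofs.

\subsection{Two Atoms}
Let $\rho=\frac12(\delta_q+\delta_{-q})$ with $q>0$. The GAF is
$(a_1e^{-2\pi iqz}+a_2e^{2\pi iqz})/\sqrt2$, so $\nu_f=2q\,\delta_H$ with
$H=\frac1{4\pi q}\log|a_2/a_1|$. Thus $\nu_f$ can have an atom at a random
place, which is why random intervals occur in Section~\ref{sec exist}. The
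symmetric GAF is degenerate, with $u_\rho(y)=4\pi q|y|$ and
$\nu_f=2q\,\delta_0$.

\subsection{Exponential Spectrum}
For $d\rho=d\lambda/\cosh(\pi\lambda)$ and $\Delta=\frac14$ we have
$\psi(y)=1/\cos(2\pi y)$. Both limits are non-random, with
$L(y)=\pi/\cos^2(2\pi y)$, $S(y)=|\sin(2\pi y)|\,L(y)$ and $R=1$.

\section{Proof of Theorem \ref{mean} -- Expected Zero-Counting Measure}
Fix $z$, and write $K=K(z,z)$ and $\kappa=\kappa(z)\le K$. Define
$a\ge b\ge0$ by $a\pm b=\sqrt{K\pm\kappa}$. Then
\[
a^2+b^2=K,\qquad 2ab=\kappa,\qquad 2a^2=e^{u(z)}.
\]
The law of a centered Gaussian vector $Z$ in $\R^2=\C$ is determined by
$\E|Z|^2$ and $\E Z^2$. Hence, up to a constant unimodular factor, $f(z)$ has
the law of $a\zeta+b\bar\zeta$, where $\zeta$ is a standard complex Gaussian.
As $\arg\zeta$ is uniform, Jensen's formula (which allows $b=a$) gives
\[
\E\log|f(z)|
=\E\log|\zeta|+\int_0^{2\pi}\log|a+be^{-2i\theta}|\,\frac{d\theta}{2\pi}
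=\E\log|\zeta|+\log a .
\]
That is, $\E\log|f(z)|=\frac12u(z)+C$ with an absolute constant $C$.

Since $|\log s|\le s^2-\log s$ for $s>0$, we also get
\[
\E\bigl|\log|f(z)|\bigr|\le K(z,z)-\tfrac12u(z)-C,
\]
and the right side is continuous. So we may apply Fubini's theorem to Green's
formula $n_f=\frac1{2\pi}\nabla^2\log|f|$. For every smooth $\varphi\ge0$ of
compact support,
\[
\E\int\varphi\,dn_f
=\frac1{2\pi}\int\E\log|f|\;\nabla^2\varphi\,dm_2
=\frac1{4\pi}\int u\,\nabla^2\varphi\,dm_2<\infty .
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{main} -- Horizontal Limiting Measure}

\subsection{Preliminaries}
Let $\Omega$ be the Polish space of analytic functions $g\not\equiv0$ on
$D_\Delta$, with locally uniform convergence, and let $\Pro$ be the law of
$f$. The Borel $\sigma$-algebra is generated by point evaluations, and $n_g$
depends measurably on $g$ by Hurwitz's theorem. The shift $\tau g(z)=g(z+1)$
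preserves $\Pro$. Let $\I$ be the $\sigma$-algebra of Borel sets $A$ with
$\tau^{-1}A=A$.

We use two textbook facts \cite[Chapters 6 and 10]{Kal}. Birkhoff's theorem
says that for $X\in L^1(\Pro)$,
\begin{equation}\label{eq birk}
\frac1N\sum_{k=0}^{N-1}X(\tau^kf)\longrightarrow\E[X\mid\I]\qquad\text{a.s.}
\end{equation}
Also, $f$ has a regular conditional law $\Pro_f$ given $\I$, under which
$\I$-measurable variables $\eta$ act as constants: for measurable $G\ge0$,
\begin{equation}\label{eq cond}
\E\bigl[G(f,\eta(f))\mid\I\bigr]=\int G(g,\eta(f))\,d\Pro_f(g)
\qquad\text{a.s.}
\end{equation}

\subsection{Existence of the limit (statement (i))}\label{sec exist}
Define the measure $\nu_f=\int\nu_{g,1}\,d\Pro_f(g)$. By \eqref{eq mean1},
\begin{equation}\label{eq mean}
\E\nu_f=\frac{u_\rho''}{4\pi},
\end{equation}
so $\nu_f$ is a.s.\ locally finite.

Fix a rational $b\in(0,\Delta)$. Let $J=J(f)\subset[-b,b]$ be an interval
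(open, closed or half-open) with $\I$-measurable endpoints. Since
$J(\tau f)=J(f)$, the quantity $\nu_{f,N}(J)$ is the average in
\eqref{eq birk} for the integrable variable $X(f)=\nu_{f,1}(J(f))$. By
\eqref{eq cond}, it tends a.s.\ to $\nu_f(J)$. The same holds along real $T$,
because $T\nu_{f,T}(J)$ is non-decreasing in $T$.

Apply this to the countably many intervals whose endpoints are taken from the
rationals in $[-b,b]$ and the quantiles
\[
t_s=\inf\{y\in[-b,b]:\nu_f([-b,y])\ge s\},\qquad s\in\mathbb Q,
\]
where $\inf\emptyset=b$. Every atom of $\nu_f$ in $[-b,b]$ is one of these
points. Hence any interval $J\subset[-b,b]$ lies between two intervals
$J^-\subset J^+$ of this family (with $J^-$ possibly empty) for which
$\nu_f(J^+\setminus J^-)$ is as small as we like: an endpoint of $J$ which is
not on our list carries no mass, and can be moved to a nearby rational. So,
almost surely, $\nu_{f,T}(J)\to\nu_f(J)$ for all $J$ and all $b$. Weak
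convergence follows by uniform approximation with step functions.\qed

\subsection{Non-random limit (statement (ii), ``if'', and statement (iii))}
Suppose that $\rho$ has no atoms, and realize $f=\sum a_n\phi_n$ as in
\eqref{eq basis}. For fixed $n$ and $z$, the complex measure
$d\gamma=e^{2\pi iz\lambda}e_n\,d\rho$ is finite, by Cauchy--Schwarz, and has
no atoms. Therefore (this is Wiener's lemma)
\begin{equation}\label{eq wiener}
\frac1N\sum_{k=0}^{N-1}|\phi_n(z+k)|^2
=\iint\frac1N\sum_{k=0}^{N-1}e^{2\pi ik(\lambda-\lambda')}\,
d\gamma(\lambda)\,d\bar\gamma(\lambda')\longrightarrow0 ,
\end{equation}
since the integrand is bounded by $1$ and tends to $0$ off the
$|\gamma|\otimes|\gamma|$-null set $\{\lambda-\lambda'\in\mathbb Z\}$.

Let $X(f)=F(f(z_1),\dots,f(z_d))$ with $F$ bounded and Lipschitz. If we change
one coefficient $a_n$, the average in \eqref{eq birk} changes by at most a
constant times
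\[
\sum_{j=1}^d\frac1N\sum_{k=0}^{N-1}|\phi_n(z_j+k)|,
\]
which tends to $0$ by \eqref{eq wiener}. So the limit $\E[X\mid\I]$ is a tail
function of the independent sequence $(a_n)$, and is a.s.\ constant by
Kolmogorov's zero-one law. Such $X$ are dense in $L^1(\Pro)$, so
$\E[X\mid\I]=\E X$ for all integrable $X$. Taking $X=\nu_{f,1}(J)$ for compact
intervals $J$ with rational endpoints, we get $\nu_f=u_\rho''/4\pi$ almost
surely.

For a GAF, this measure is $L\,m_1$ by \eqref{eq u}. For a symmetric GAF and
$y\neq0$ we have $\psi(y)=\int\cosh(4\pi y\lambda)\,d\rho>\psi(0)$, and
\[
u_\rho'(y)=\frac{\psi'(y)}{\sqrt{\psi(y)^2-\psi(0)^2}} .
\]
Thus $u_\rho''/4\pi$ has density $S$ away from $0$. As $y\to0$, we have
$\psi'(y)\sim\psi''(0)y$ and $\psi(y)^2-\psi(0)^2\sim\psi(0)\psi''(0)y^2$. So
the mass at $0$ is
\[
\frac{u_\rho'(0+)-u_\rho'(0-)}{4\pi}
=\frac1{2\pi}\sqrt{\frac{\psi''(0)}{\psi(0)}}=R ,
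\]
as required.\qed

\subsection{Random limit (statement (ii), ``only if'')}
Suppose that $\rho$ has an atom at $q$, and that $\nu_f$ a.s.\ equals a fixed
measure $\nu$. We derive a contradiction.

Let $\sigma$ be the restriction of $\rho$ to $\{q\}$ for a GAF, and to
$\{q,-q\}$ for a symmetric GAF. Put $c=\sigma(\R)$ and $\mu=\rho-\sigma$; by
non-degeneracy, $\mu\ne0$. For $\xi\in\R^2$ let
\[
p_\xi(z)=
\begin{cases}
\sqrt{c/2}\,(\xi_1+i\xi_2)\,e^{2\pi iqz}&\text{for a GAF,}\\[2pt]
\sqrt c\,(\xi_1\cos2\pi qz+\xi_2\sin2\pi qz)&\text{for a symmetric GAF.}
\end{cases}
\]
Take $\xi$ to be a standard Gaussian vector, so that $p_\xi$ has spectral
measure $\sigma$ (also when $q=0$). Let $g$ be independent of $\xi$, of the
same class as $f$, with spectral measure $\mu$. For $\ep>0$ the function
\[
f_\ep=p_\xi+\ep g
\]
is stationary, with spectral measure $\sigma+\ep^2\mu$. In particular, $f_1$
has the law of $f$.

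By assumption, $\nu_{p_\xi+g,\,N}\to\nu$ weakly for almost every pair
$(\xi,g)$. The law of $(\xi/\ep,g)$ is absolutely continuous with respect to
that of $(\xi,g)$, so also $\nu_{p_{\xi/\ep}+g,\,N}\to\nu$ almost surely. But
$p_{\xi/\ep}+g=f_\ep/\ep$ has the same zeroes as $f_\ep$. Hence
$\nu_{f_\ep}=\nu$ a.s., and \eqref{eq mean}, applied to $f_\ep$ and to $f$,
gives
\[
u_{\sigma+\ep^2\mu}''=4\pi\nu=u_\rho''\qquad\text{for every }\ep>0 .
\]
By \eqref{eq u}, $u_{\sigma+\ep^2\mu}\to u_\sigma$ locally uniformly as
$\ep\to0$. So $u_\sigma''=u_\rho''$ as distributions, that is,
$u_\rho-u_\sigma$ is an affine function.

For a GAF, $u_\sigma(y)=\log(2c)-4\pi qy$ is itself affine. Then
$\log\psi_\rho$ is affine, so $\psi_\rho$ is the Laplace transform of a single
atom, and $f$ is degenerate.

For a symmetric GAF, $u_\rho-u_\sigma$ is even, so it is identically equal to
its value $\log\psi_\rho(0)-\log\psi_\sigma(0)$ at the origin. By \eqref{eq u}
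this says that $\psi_\rho/\psi_\rho(0)=\psi_\sigma/\psi_\sigma(0)$. Then $\rho$
is a multiple of $\sigma$, and $f$ is again degenerate.

Both cases contradict the hypothesis, and Theorem~\ref{main} is proved.\qed

\end{document}
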